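\documentclass[12pt]{article}
\usepackage[top=80pt,bottom=85pt,left=58pt,right=58pt]{geometry}
\usepackage{amssymb,amsmath,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CP}{\mathbb{CP}^3}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{1in}
{\Large\bf Holographic $\frac12$-BPS boundaries of ABJM\\[2mm] and their exact central charges}
\vskip 2cm
{\bf Abstract}
\end{center}
\noindent
We propose Lagrangian duals for $\mathcal N=(0,6)$ AdS$_3\times\CP$ solutions of massive Type IIA supergravity and derive their central charge in field theory, including its dependence on the Romans mass. We first show that D8-branes of positive tension cannot connect two AdS$_4$ regions, so that the solutions with an AdS$_4$ region describe boundaries of the ABJM/ABJ theory. We classify those that end on a monopole or on an O8-plane. For both families we construct boundary conditions in which the ABJ theory is coupled to a linear quiver built from $(0,6)$ multiplets. Cancellation of gauge anomalies gives the Bianchi identity of the solutions and the charge of the O8-plane. Assuming that no accidental symmetry mixes with the R-symmetry, we obtain the boundary central charge in closed form at finite ranks and level. The calculation needs a correction to the known anomaly formula, given by the phase of the three-sphere partition function. The result is exactly invariant under Seiberg duality and agrees with supergravity for any distribution of D8-branes.
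\end{titlepage}

\tableofcontents

\section{Introduction}

Many AdS solutions of massive Type IIA supergravity are foliations over an interval, governed by a piecewise polynomial function whose kinks are D8-branes. In the best understood cases this function is the continuum limit of the ranks of a linear quiver. The Bianchi identity then expresses the cancellation of gauge anomalies, and the holographic central charge follows from 't Hooft anomalies. The main example is AdS$_7$ \cite{CT}, and a similar picture has been developed for AdS$_3$ solutions with $\mathcal N=(0,4)$ supersymmetry \cite{LMNR}.

A class of this type with $\mathcal N=(0,6)$ supersymmetry, in which AdS$_3\times\CP$ is foliated over an interval, was found by Macpherson and Ram\'irez \cite{MR}. At vanishing Romans mass it reduces to the dual of the ABJM/ABJ theory \cite{ABJM,ABJ}. Lozano, Macpherson, Petri and Ram\'irez \cite{LMPR} (see also \cite{review}) interpreted the massive solutions as surface defects in that theory, related to the probe D8-branes of \cite{FLRT}. They proposed dual quivers with $(0,3)$ supersymmetry, related large gauge transformations to the Seiberg dualities of \cite{AHHO,BL}, and computed a holographic central charge. They could compare it with field theory only at zero Romans mass, and left the massive case as an open problem. To our knowledge it has remained open. Supersymmetric boundary conditions for ABJM have been studied separately: classically in \cite{BPST}, for Abelian theories in \cite{abelian}, and for the M9-brane at level one in \cite{M9}.

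In this paper we solve the problem for the solutions with an AdS$_4$ region that end on a monopole or an O8-plane. Both the global solutions and the quivers differ from those of \cite{LMPR}. The field theory is the ABJ theory at level $k$ on a half-space, coupled to a 2d linear quiver with ranks $N_l$ and with $n_l$ chiral fermions at the $l$'th node. With $M_l=N_{l+1}-N_l$ and $k_l=M_l-M_{l-1}$, its boundary central charge is
\beq\label{main}
b=-\frac12\sum_{l\geq1}\Big(1-\frac{k_l}{k}\Big)\big(M_l^2+M_lM_{l-1}+M_{l-1}^2-1\big)+\frac12\sum_l n_lN_l+b_{\rm end},
\eeq
where $b_{\rm end}$, given in \eqref{bend}, depends only on $k$ and the first two ranks. For the solution defined by a function $h(r)$, supergravity gives
\beq\label{mainhol}
b_{hol}=-\frac32\int dr\,\Big(1-\frac{h''}{k}\Big)(h')^2 .
\eeq
For quivers of length $L$ both are of order $L^5$, and we show that they differ by $O(L^3)$.

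The plan is the following. In section \ref{geometry} we derive the junction conditions at the sources. They are stronger than the continuity conditions of \cite{MR,LMPR}, and they exclude the interpolations between two AdS$_4$ regions on which the defect interpretation was based. We classify what remains and derive \eqref{mainhol}.

In section \ref{quivers} we construct the field theories. We combine the $(0,6)$ orbifold gauge theories of Garc\'ia-Compe\'an and Uranga \cite{GU} with the $(0,2)$ boundary conditions of \cite{GGP,YS,DGP}. The quiver turns out to factorise the ABJM superpotential and to cancel the anomaly inflow from the bulk.

In section \ref{central} we derive \eqref{main}. We start from Wang's relation between $b$ and 't Hooft anomalies \cite{Wang}, and show that one of the contact terms of \cite{contact1,contact2} must be added to it. We then test the result and compare it with supergravity. Section \ref{conclusions} collects the assumptions made and the questions left open.

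\section{The class of $\mathcal N=(0,6)$ AdS$_3\times\CP$ solutions}\label{geometry}

We use the conventions of \cite{MR,LMPR}, with $\alpha'=1$. The NS sector is
\begin{align}
ds^2&=e^{2A}ds^2(\text{AdS}_3)+dy^2+e^{2C}ds^2(\CP),\qquad B_2=4\pi\Big(l-r+\frac{h'}{h''}\Big)J,\nonumber\\
e^{2A}&=\frac{2\pi h}{\sqrt\Delta},\qquad e^{2C}=\frac{4\pi\sqrt\Delta}{h''},\qquad e^{-2\Phi}=\frac{(h'')^3}{4\pi\sqrt\Delta},\qquad e^Ady=\pi dr,\label{NS}
\end{align}
where the integer $l$ labels a choice of gauge and
\beq\label{Delta}
\Delta=2hh''-(h')^2,\qquad \Delta'=2hh'''.
\eeq
The functions $h$, $h''$ and $\Delta$ are positive in the interior of the interval. The Romans mass is $2\pi F_0=-h'''$, so $h$ is locally a cubic, and supersymmetric D8-branes sit at integer values of $r$. The D2, D4 and D6 Page charges in the cell $[l,l+1]$ are $h(l)$, $-h'(l)$ and $h''(l)$.

Where $h'''=0$, both $h''=k$ and $\Delta=\Delta_\infty$ are constant. The solution is then locally AdS$_4\times\CP$, with
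\beq\label{AdS4}
ds^2(\text{AdS}_4)=d\mu^2+\cosh^2\mu\,ds^2(\text{AdS}_3),\qquad \sinh\mu=\frac{h'}{\sqrt{\Delta_\infty}} .
\eeq

The interval can end at a finite point $r_*$ in three known ways \cite{MR}:
\beq\label{ends}
\text{Monopole: } h=h'=0,\qquad \text{O8: } h>0,\ h'=0,\qquad \text{O2: } \Delta=0,\ h'\neq0 .
\eeq
The O8 end of \cite{MR} also has $h''=0$. We allow $h''>0$ as well, which is an O8-plane at finite string coupling, obtained as the quotient of a profile that is even about $r_*$.

\subsection{Junction conditions}

Continuity of the metric and dilaton across a source requires $h$, $(h')^2$ and $h''$ to be continuous \cite{MR}. The equations of motion also fix the jumps of the first derivatives of the fields, which we denote by square brackets.

Consider any D-brane or O-plane that fills AdS$_3$, sits at $y=y_0$, and is wrapped or smeared on $\CP$. Its DBI Lagrangian is $-\tau\delta(y-y_0)/2\kappa^2$, with $\tau=e^{3A-\Phi}f$. Here $f$ depends on $C$ and on the gauge invariant worldvolume flux, and has the sign of the tension. With $\varphi=3A+6C-2\Phi$ and a dot for $\partial_y$, the string frame action reduces to
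\beq
2\kappa^2\mathcal L=e^{\varphi}\big(\dot\varphi^2-3\dot A^2-6\dot C^2\big)-e^{\frac12(\varphi+3A)-3C}f\,\delta(y-y_0)+\dots
\eeq
The omitted terms put no delta functions in the equations for $\varphi$ and $A$. These two equations give
\beq\label{jumps}
[\dot A]=-[\dot\varphi]=\tfrac14\tau e^{-\varphi}.
\eeq
In particular $\varphi+A$ has a continuous derivative. From \eqref{NS} we have $e^{\varphi+A}=64\pi^4h^2$, so
\beq\label{hprime}
[h']=0 .
\eeq
Gluings across which $h'\neq0$ changes sign, such as those in the symmetric profiles of \cite{LMPR}, are therefore not sourced by D-branes or O-planes.

Given \eqref{hprime}, equations \eqref{NS} and \eqref{Delta} imply $[A']=-h[h''']/2\Delta$. By \eqref{jumps}, the tension has the sign of $-[h''']$. The normalisation can be checked too. For $n$ D8-branes at $r=l$, with $2\kappa^2T_8=1/2\pi$,
\beq
\tau e^{-\varphi}=\frac{n}{2\pi}e^{\Phi}\Big(1+\frac{(h')^2}{\Delta}\Big)^{3/2}\qquad\Rightarrow\qquad [A']=\frac\pi4e^{-A}\tau e^{-\varphi}=\frac{nh}{2\Delta}.
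\eeq
Thus $[h''']=-n$, in agreement with the Bianchi identity. We conclude that $h$ is twice continuously differentiable and that
\beq\label{bianchi}
h''''=-\sum_l n_l\,\delta(r-l),\qquad n_l\geq0 .
\eeq
Anti-D8-branes have positive tension and cannot supply $n_l<0$. An O8$^-$-plane can, but it is the fixed locus of a reflection and so ends the interval.

\subsection{Analysis of global solutions}\label{global}

Equation \eqref{bianchi} says that the positive function $h''$ is concave. We go through the possible intervals in turn.

\medskip\noindent{\bf The real line:}\\[1mm]
A positive concave function on $\mathbb R$ is constant, so the only solution is AdS$_4\times\CP$. Any other interpolation between two AdS$_4$ regions contains a source of negative tension.

\medskip\noindent{\bf Bounded intervals:}\\[1mm]
Since $h''>0$, the function $h'$ cannot vanish at both ends. Among the options \eqref{ends}, at least one end must be of O2 type.

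\medskip\noindent{\bf Half-lines:}\\[1mm]
Let $r\geq r_*$, with an AdS$_4$ region of level $k$ at large $r$ and a monopole or O8 end at $r_*$. Integrating \eqref{bianchi} inwards gives
\beq\label{profile}
h''(r)=k-\sum_l n_l\max(l-r,0),\qquad h'(r_*)=0 .
\eeq
There are two families.
\begin{itemize}
\item {\bf Type U.} The end is a monopole, with $h(r_*)=0$ and $h''(r_*)>0$. There can be any positive number of D8-branes.
\item {\bf Type O.} The end is an O8$^-$-plane with $n_0$ coincident D8-branes, and $h(r_*)>0$ is free. On the covering space the source has $n=2n_0-16$, so $h'''(r_*^+)=8-n_0$. Since $h'''$ vanishes at large $r$,
\beq\label{eight}
\sum_{l\geq0}n_l=8 .
\eeq
An O8$^+$-plane would give $h'''<0$, which \eqref{profile} forbids.
\end{itemize}
Conversely, all these profiles with $h''(r_*)\geq0$ define a real metric. Indeed $\Delta(r_*)\geq0$ and $\Delta'=2hh'''\geq0$, and when $\Delta(r_*)=0$ the second inequality is strict just above $r_*$.

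Supergravity applies when
\beq\label{scaling}
k\propto L,\qquad \text{D8 positions}\propto L,\qquad h(r_*)=O(L^3),\qquad L\to\infty,
\eeq
at a fixed number of D8-branes. Away from the end point the curvature is then $O(L^{-1})$ and $e^\Phi=O(L^{-1/2})$. Integer shifts of $r$ are large gauge transformations, and the fractional part of $r_*$ is a subleading effect. We take $r_*=0$ in type O. In type U we take $r_*=-\frac12$ and $n_0=0$, so that $B_2$ has at the monopole the half-integer period that \cite{AHHO} associates with equal ranks.

We will not consider O2 ends further. The fluxes of \cite{LMPR} give a D2 Maxwell charge $\Delta/2h''-(h')^3h'''/6(h'')^3$. At an O2 end this grows like $L^3$ in the supergravity limit, whereas the charge of an O2-plane is fixed.

\subsection{The holographic central charge}

The conformal boundary of a type U or O solution is a half-space, so its dual is the ABJ theory with a conformal boundary. The relevant central charge is the coefficient $b$ in
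\beq
\langle T^\mu{}_\mu\rangle=\frac{b}{24\pi}R^{(2)}\delta(x_\perp)+\dots
\eeq
A decoupled 2d CFT contributes $\frac12(c_L+c_R)$ to $b$. A free real 3d scalar contributes $\frac1{16}$ with Neumann and $-\frac1{16}$ with Dirichlet conditions \cite{JO}. The entanglement entropy of a half-disc of radius $\ell$ centred on the boundary contains the term $\frac b3\log(\ell/\epsilon)$ \cite{JORR}. We extract this term following \cite{Estes}.

Write $ds^2(\text{AdS}_3)=(dz^2+dx^2-dt^2)/z^2$. The minimal surface is $z^2+x^2=\ell^2$ times the internal space. Using $G_{10}=8\pi^6$, $\text{Vol}(\CP)=\pi^3/6$ and $e^{A+6C-2\Phi}dy=16\pi^3\Delta\,dr$, we find
\beq\label{EE}
S=\frac13\int\frac{\ell\,dz}{z\sqrt{\ell^2-z^2}}\;\frac12\int_{r_*}^{r_c(z)}\Delta\,dr .
\eeq
The inner integral is the central charge of \cite{LMPR}, which diverges linearly in an AdS$_4$ region. There the Poincar\'e radial coordinate is $z/\cosh\mu$, so the cutoff $r_c$ lies at $\cosh\mu=z/\epsilon$. By \eqref{AdS4},
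\beq\label{split}
\frac12\int_{r_*}^{r_c}\Delta\,dr=b_{hol}+\frac{\Delta_\infty}{2k}h'(r_c)=b_{hol}+\frac{\Delta_\infty^{3/2}}{2k}\sqrt{z^2/\epsilon^2-1},
\eeq
where $b_{hol}$ does not depend on $r_c$.

The last term contributes $\frac{\pi}{12k}\Delta_\infty^{3/2}(\ell/\epsilon-1)$ to $S$. This is half the entropy of a disc in the ABJ vacuum, and it has no logarithm. The continuation of the cutoff into the massive region affects only $z=O(\epsilon)$ and changes $S$ by a constant. Hence $b_{hol}$ is the boundary central charge.

Finally we insert $\Delta=2(hh')'-3(h')^2$, $h'(r_*)=0$ and $\Delta_\infty=2kh-(h')^2$ in \eqref{split}. The terms $hh'$ cancel, leaving
\beq\label{bhol}
b_{hol}=-\frac32\int_{r_*}^{r_c}(h')^2dr+\frac{h'(r_c)^3}{2k}=-\frac32\int_{r_*}^\infty\Big(1-\frac{h''}{k}\Big)(h')^2dr .
\eeq
This is finite and negative, and it comes entirely from the massive region.

\section{The dual field theory}\label{quivers}

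The Bianchi identity \eqref{bianchi} is of fourth order. This suggests a quiver whose gauge anomaly is the fourth difference of its ranks, with coefficients $(1,-4,6,-4,1)$. These are the dimensions of the exterior powers of the $\mathbf 4$ of SU(4), which points to D1-branes at an orbifold of $\mathbb C^4$.

\subsection{Building blocks}

In $(0,2)$ language, 2d maximally supersymmetric Yang-Mills theory with gauge group U$(V)$ has a vector multiplet, four adjoint chirals $A^1,A^2,B^1,B^2$ and three adjoint Fermi multiplets, with
\beq\label{EJ}
\begin{array}{lll}
\Gamma:& E=[A^1,A^2],& J=[B^1,B^2],\\
\Lambda^1:& E=[A^1,B^1],& J=[B^2,A^2],\\
\Lambda^2:& E=[A^1,B^2],& J=[A^2,B^1].
\end{array}
\eeq
The supersymmetry constraint $\sum\tr_V EJ=0$ is the Jacobi identity.

We now grade $V=\bigoplus_lV_l$, with $\dim V_l=N_l$, and keep only the components in which $A^a$ has degree $1$ and $B^a$ has degree $-1$. This is the orbifold $\mathbb C^4/\mathbb Z_K$ with weights $(1,1,-1,-1)$, for $K$ large compared with the length of the quiver. Under SU(4)$\times$U(1) $\subset$ Spin(8) the right-moving supercharges decompose as $\mathbf 6_0+\mathbf 1_{2}+\mathbf 1_{-2}$, and the left-moving ones all have charge $\pm1$. The projection therefore preserves $(0,6)$ supersymmetry \cite{GU}.

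We may add Fermi multiplets with $E=J=0$. They couple only to the component of the gauge field that the right-moving supercharges leave invariant. They break no supersymmetry, as for the Type I D1-brane \cite{BSS}.

The quiver can begin in two ways.
\begin{itemize}
\item {\bf Type U.} We set $V_l=0$ for $l\leq0$, with $N_1>0$.
\item {\bf Type O.} We equip $V$ with a symmetric bilinear form pairing $V_l$ with $V_{-l}$. We take $A^a,B^a$ symmetric, and $\Gamma$, $\Lambda^a$ and the vector multiplet antisymmetric. The independent nodes have $l\geq0$, and the first gauge group is O$(N_0)$.
\end{itemize}
In both cases we define\footnote{Our $M_l$ differs from that of \cite{LMPR} by a sign and a shift of $l$.}
\beq
M_l=N_{l+1}-N_l,\qquad k_l=\nabla^2N_l,\qquad \nabla^2x_l\equiv x_{l+1}-2x_l+x_{l-1}.
\eeq
Thus $k_0=M_0$ in type U and $k_0=2M_0$ in type O.

\subsection{3d-2d quivers}

We end the quiver at $l=P+1$ and make its last link three dimensional. The nodes $P$ and $P+1$ and the chirals between them become the $\mathcal N=2$ theory
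\beq\label{bulk}
\text{U}(N_P)_k\times\text{U}(N_{P+1})_{-k},\qquad W=\tr\big(A^1B^1A^2B^2-A^1B^2A^2B^1\big),
\eeq
on a half-space, with $k>0$. All its multiplets obey $(0,2)$ Neumann boundary conditions. We omit $\Lambda^a$ at the last node and add two sets of Fermi multiplets, $\chi_l$ and $\Omega_l$, with $E=J=0$. The field content is listed in Table \ref{fields}. We take $P\geq0$ in type U and $P\geq1$ in type O.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|c|c|}
\hline
Multiplet & Representation & Range & Chirality & $R$\\
\hline\hline
2d vector & adjoint of node $l$ & $l<P$ & L & 1\\
3d vector & adjoint of node $l$ & $l=P,P+1$ & $\frac12$L & 1\\
2d chirals $A^a_l,B^a_l$ & Hom$(V_l,V_{l+1})$, conjugate & $l<P$ & R & $-\frac12$\\
3d chirals $A^a_l,B^a_l$ & Hom$(V_l,V_{l+1})$, conjugate & $l=P$ & $\frac12$R & $-\frac12$\\
Fermi $\Lambda^a_l$ & adjoint of node $l$ & $l\leq P$ & L & 0\\
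Fermi $\Gamma_l$ & Hom$(V_{l-1},V_{l+1})$ & $l\leq P$ & L & 0\\
Fermi $\chi_l$ & $n_l$ copies of $V_l$ & $l\leq P+1$ & L & 0\\
Fermi $\Omega_l$ & $\det V_{l-1}\,(\det V_l)^{-2}\det V_{l+1}$ & $l\leq P$ & L & 0\\
\hline
\end{tabular}
\caption{Field content, with $l\geq0$. The last two columns refer to the fermions. A 3d fermion contributes half the anomaly of a 2d one \cite{DGP}. In type O, $\Gamma_0$ is in $\wedge^2V_1$ and $\Omega_0$ is absent.}\label{fields}
\end{table}

The $\chi_l$ are the D8-brane fermions of \cite{FLRT}. Determinant Fermi multiplets like $\Omega_l$ appear in the duality walls of \cite{DGP}. The system must satisfy two consistency conditions.

\medskip\noindent{\bf Supersymmetry:}\\[1mm]
In the presence of a superpotential, Neumann conditions preserve $(0,2)$ supersymmetry if the boundary Fermi multiplets obey $\sum\tr\,EJ=W$ \cite{GGP,YS,DGP}. The sum over all blocks of \eqref{EJ} vanishes, and we have omitted only the blocks of $\Lambda^a$ on $V_{P+1}$. Since $A^a$ annihilates $V_{P+1}$, on that space $[A^a,B^b]=A^aB^b$. Therefore
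\beq
\sum\tr\,EJ=-\tr_{V_{P+1}}\big([A^1,B^1][B^2,A^2]+[A^1,B^2][A^2,B^1]\big)=W .
\eeq
In type O the same argument applies to $\frac12\tr_V$, since the blocks $\pm(P+1)$ contribute equally.

\medskip\noindent{\bf Gauge anomalies:}\\[1mm]
In the conventions of \cite{DGP}, a left-moving complex fermion in a representation $\rho$ contributes $\tr_\rho F^2$ to the anomaly polynomial, a right-moving one contributes the opposite, and a level $k$ contributes $k\,\tr F^2$. Let $s_l=\tr F_l^2$ and $t_l=\tr F_l$. Then Hom$(V_l,V_m)$ gives $N_ls_m+N_ms_l-2t_lt_m$, and $\wedge^2V_l$ gives $(N_l-2)s_l+t_l^2$.

Introduce the virtual representations $\mathcal K_l=V_{l-1}-2V_l+V_{l+1}$, of dimension $k_l$. Identifying conjugate representations, the net left-moving content of the first six rows of Table \ref{fields} is
\beq\label{content}
\frac12\sum_{l=1}^P\mathcal K_l\otimes\overline{\mathcal K}_l+\mathcal E .
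\eeq
Indeed, away from the first nodes the sum contains the adjoint of node $l$ with weight $3$, $\frac52$ and $\frac12$ for $l<P$, $l=P$ and $l=P+1$. It contains each link with weight $-4$, except the last, which has weight $-2$. It contains each next-to-nearest pair with weight $1$. The remainder is
\beq
\mathcal E_{\rm U}=\tfrac12V_1\otimes\overline V_1,\qquad
\mathcal E_{\rm O}=3\wedge^2V_0-\tfrac12V_0\otimes V_0-2V_0\otimes V_1+\tfrac12V_1\otimes\overline V_1+\wedge^2V_1 .
\eeq

The $l$'th term of \eqref{content} has anomaly $k_l\nabla^2s_l-(\nabla^2t_l)^2$, and $\Omega_l$ cancels its Abelian part. Likewise $\mathcal E_{\rm U}$ and $\Omega_0$ together give $k_0s_1$. In $\mathcal E_{\rm O}$ the terms $t_1^2$ cancel by themselves. The total is
\beq
\mathcal I=\sum_{l=1}^Pk_l\nabla^2s_l+k(s_P-s_{P+1})+\sum_ln_ls_l+
\begin{cases}k_0s_1&\text{U},\\ k_0(s_1-s_0)-6s_0-2s_1&\text{O}.\end{cases}
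\eeq
Set $k_l=k$ for $l>P$. All local gauge anomalies, including the Abelian ones, then cancel if and only if
\begin{align}
\text{U}:&\qquad \nabla^2k_l=-n_l\quad(l\geq1),\label{anomU}\\
\text{O}:&\qquad \nabla^2k_l=-n_l+2\delta_{l,1}\quad(l\geq1),\qquad k_1-k_0=6-n_0 .\label{anomO}
\end{align}

\subsection{The holographic dictionary}\label{dictionary}

Since $k_l=\nabla^2N_l$, these conditions are the lattice form of \eqref{bianchi}. Their solution is
\beq\label{kl}
k_l=k-\sum_jn_j\max(j-l,0)=h''(l),
\eeq
with $h''$ as in \eqref{profile}. The only exception is $k_0=h''(0)+2$ in type O. Summing \eqref{anomO} over $l$ gives $\sum_ln_l=8$, so the field theory reproduces the O8 charge \eqref{eight}.

The quiver is thus fixed by $k$ and the $n_l$, together with $N_0$ in type O, where $k_0$ must be even. These are the data of the solutions in section \ref{global}, with $N_0=h(r_*)$. From now on we assume $k_l\geq0$ for all $l$. We propose that each quiver flows to the conformal boundary condition dual to the corresponding solution.

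To compare the two in the limit \eqref{scaling}, note that $\int_{j-1/2}^{j+1/2}h''dr=h''(j)-n_j/8$. With our choices of $r_*$ we also have $h'(\frac12)=M_0+O(1)$. Summing over $j$, and then summing once more, gives
\beq\label{dict}
M_l=h'(l+\tfrac12)+O(1),\qquad N_l=h(l)+O(L).
\eeq

Two checks follow at once. The SU$(n_l)$ symmetry of the $\chi_l$ has level $N_l$. This matches the Chern-Simons level on the D8-branes at $r=l$, which is the D2 Page charge $h(l)$. Also, a finite and purely 2d quiver of unitary nodes is always anomalous, because multiplying \eqref{anomU} by $N_l$ and summing would give $\sum k_l^2+\sum n_lN_l=0$. This matches the absence of solutions with two monopole ends.

\section{The central charge}\label{central}

We assume that the boundary flows to a superconformal fixed point at which no accidental symmetry mixes with the R-symmetry. The superconformal R-symmetry is then the one with no mixed anomalies with flavour symmetries \cite{Wang}. The symmetry $R$ of Table \ref{fields} has this property. The gauginos are flavour neutral, the Fermi multiplets have $R=0$, and \eqref{EJ} forces the flavour charges of the four chirals on each link to sum to zero.

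In two dimensions an R-symmetry acting on scalars can fail to be the superconformal one if there is a non-compact Higgs branch. There is none here. With the bulk fields set to zero, $E=J=0$ makes $A^a$ and $B^a$ commute. They are nilpotent because they shift the grading, so all gauge invariant traces vanish.

\subsection{Anomalies and contact terms}

Let $K_R=\text{Tr}\,\gamma_3R^2$ and $K_g=\text{Tr}\,\gamma_3$ be the boundary anomalies, with $\gamma_3=1$ on a right-moving complex fermion. For a $(0,2)$ superconformal defect, Wang showed that $b=3K_R-\frac12K_g$ \cite{Wang}. The derivation takes the violation of superconformal symmetry to be localised on the defect.

In a Chern-Simons matter theory this need not be so. The effective action for background supergravity fields can contain the Z-Z Chern-Simons term of \cite{contact1,contact2}. We use three facts from \cite{contact1}:
\begin{itemize}
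\item This term is supersymmetric but not conformally invariant.
\item It contains a Chern-Simons term for the R-symmetry gauge field, and no gravitational one.
\item It is the only source of a phase in the round sphere partition function.
\end{itemize}
Its coefficient is therefore a universal multiple of $\vartheta$, defined by
\beq
Z_{S^3}=|Z_{S^3}|\,e^{-i\pi\vartheta}.
\eeq
We compute $Z_{S^3}$ with real one-loop determinants and a weight $e^{i\pi k\,\tr\sigma^2}$ for level $k$. This is the parity symmetric scheme in which a 3d fermion carries half a 2d anomaly.

Before applying Wang's relation we must remove the Z-Z term by a counterterm. By inflow this shifts $K_R$ and leaves $K_g$ unchanged. Hence $b=3K_R-\frac12K_g+\gamma\vartheta$ for a universal constant $\gamma$.

One solvable case fixes $\gamma$. Take pure U$(1)_{-k}$ theory with Neumann conditions and $k$ Fermi multiplets of charge one. It has $K_R=-\frac12$ and $K_g=-\frac12-k$, and a Gaussian integral gives $\vartheta=\frac14$. Its boundary carries the left-moving coset SU$(k)_1$ \cite{DGP}, so $b=\frac12(k-1)$. This gives $\gamma=3$, that is,
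\beq\label{bformula}
b=3(K_R+\vartheta)-\tfrac12K_g .
\eeq

\medskip\noindent{\bf The phase of the ABJ theory:}\\[1mm]
Consider U$(N)_k\times$U$(N+M)_{-k}$ with $0\leq M\leq k$. Its sphere partition function is $e^{-i\pi(M^3-M)/6k}$ times a positive quantity, up to a phase independent of $k$ \cite{AHS,Honda,HO}. We fix that phase, and the branch of $\vartheta$, by continuity from weak coupling. As $k\to\infty$ the matrix integral is Gaussian, and each generator at level $\mp k$ contributes $\pm\frac14$. Thus
\beq\label{theta}
\vartheta=\frac{(N+M)^2-N^2}{4}+\frac{M^3-M}{6k}.
\eeq
By parity the same formula holds for $-k\leq M\leq0$.

Our bulk theory \eqref{bulk} generally has $M>k$. It then reaches an ABJ theory with $|M|\leq k$ through a cascade of Seiberg dualities \cite{GK,AHHO},
\beq\label{seiberg}
\text{U}(N)_k\times\text{U}(N+M)_{-k}\ \to\ \text{U}(N-M')_k\times\text{U}(N)_{-k},\qquad M'=M-k .
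\eeq
The ranks along the cascade are $\tilde N_l=N_l+\sum_{j>l}(j-l)(k-k_j)$, since this sequence has $\nabla^2\tilde N_l=k$ and equals $N_l$ at $l=P,P+1$. By \eqref{kl} we have $\tilde N_l\geq N_l\geq0$ for $l\geq0$, and $\tilde N_1-\tilde N_0\leq M_0\leq k$. So the cascade reaches $|M|\leq k$ without meeting a negative rank.

The two sides of each duality differ by Chern-Simons counterterms whose coefficients are polynomials in the ranks and the level \cite{contact2}. The difference of \eqref{theta} across \eqref{seiberg} is also a polynomial,
\beq
\tfrac12Nk+\tfrac14(M^2+M'^2)+\tfrac16(M^2+MM'+M'^2-1).
\eeq
The two polynomials agree for all $0\leq M\leq k$, where \eqref{theta} holds on both sides, so they are identical. By induction along the cascade, \eqref{theta} holds for \eqref{bulk}.

\subsection{The exact result}

In type U, Table \ref{fields} gives
\beq
K_R=\sum_{l=0}^{P-1}(N_lN_{l+1}-N_l^2)+\tfrac12\big(N_PN_{P+1}-N_P^2-N_{P+1}^2\big).
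\eeq
In type O the gaugino term $N_0^2$ is replaced by $\frac12N_0(N_0-1)$. Using $2N_lM_l=N_{l+1}^2-N_l^2-M_l^2$, both cases become
\beq
K_R=\tfrac12N_0-\tfrac12\sum_{l=0}^{P-1}M_l^2-\tfrac12N_{P+1}M_P .
\eeq
The first term of \eqref{theta} equals $\frac12N_{P+1}M_P-\frac14M_P^2$. Define $S_l=M_l^2+M_lM_{l-1}+M_{l-1}^2$, so that $M_l^3-M_{l-1}^3=k_lS_l$. Then
\beq\label{KR}
K_R+\vartheta=\frac{N_0}{2}-\frac{M_0^2}{4}+\frac{M_0^3-M_0}{6k}+\sum_{l=1}^P\Big(\frac{k_l(S_l-1)}{6k}-\frac{M_l^2+M_{l-1}^2}{4}\Big).
\eeq

The gravitational anomaly follows from the dimension of \eqref{content}, together with $\chi_l$ and $\Omega_l$:
\beq\label{Kg}
-K_g=\sum_{l=1}^P\Big(\frac{k_l^2}{2}+1\Big)+\sum_ln_lN_l+
\begin{cases}\frac12M_0^2+1&\text{U},\\ M_0^2-2N_0-\frac12M_0&\text{O}.\end{cases}
\eeq
We substitute \eqref{KR} and \eqref{Kg} in \eqref{bformula} and use $\frac14k_l^2-\frac34(M_l^2+M_{l-1}^2)=-\frac12S_l$. This gives our main result,
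\beq\label{exact}
\boxed{\ b=-\frac12\sum_{l\geq1}\Big(1-\frac{k_l}{k}\Big)(S_l-1)+\frac12\sum_ln_lN_l+b_{\rm end}\ }
\eeq
with
\beq\label{bend}
b_{\rm end}=\frac{M_0^3-M_0}{2k}+
\begin{cases}\frac12(1-M_0^2)&\text{U},\\[1mm] \frac12N_0-\frac14M_0(M_0+1)&\text{O}.\end{cases}
\eeq

\subsection{Connection with Seiberg duality and other checks}

\noindent{\bf Seiberg duality:}\\[1mm]
The construction works for any $P$ such that $n_l=0$ for $l>P+1$. Raising $P$ by one replaces the bulk theory by its Seiberg dual and adds a node to the boundary quiver. In supergravity it is a large gauge transformation \cite{AHHO,LMPR}, so $b$ should not change.

Each of $K_R$, $K_g$ and $\vartheta$ does change. However, $k_l=k$ for $l>P$, so \eqref{exact} is exactly independent of $P$. The cancellation holds down to terms of order one, where the single fermion $\Omega_{P+1}$ compensates the term linear in $M$ in $(M^3-M)/6k$. Without $\vartheta$ it would fail at leading order.

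\medskip\noindent{\bf Topological bulk:}\\[1mm]
Take type U with $P=0$, $N_1=M$ and $n_1=k-M$. The bulk is pure U$(M)_{-k}$ theory, and the boundary carries the left-moving level-rank dual current algebra \cite{DGP}. Equation \eqref{exact} gives
\beq
2b=M(k-M)-\frac{(k-M)(M^2-1)}{k}=\frac{M\big((k-M)^2-1\big)}{k}+1 .
\eeq
This is the Sugawara central charge of SU$(k-M)_M\times$U(1). Only $M=1$ was used to fix $\gamma$, so the fractional term in \eqref{theta} is tested independently.

\medskip\noindent{\bf The M9-brane:}\\[1mm]
Take type O with $k=1$, $n_0=5$ and $n_1=3$, so that $N_0=N_1=N$. The bulk is dual to U$(N)_1\times$U$(N)_{-1}$, and the O8-D8 system should lift to a Ho\v rava-Witten wall \cite{HW}. One M2-brane ending on this wall has eight Neumann scalars and a chiral $E_8$ current algebra, while its 3d fermions do not contribute to $b$. Hence $b=\frac8{16}+\frac82=\frac92$. The anomaly inflow is linear in the M2 charge, so $N$ branes should have $b=\frac92N$. Equation \eqref{exact} gives $4N+\frac12N$, as required.

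\subsection{Comparison with supergravity}

In the limit \eqref{scaling} we have $h'=O(L^2)$ and $k_l=O(L)$. By \eqref{dict},
\beq
S_l=3\Big(\frac{M_l+M_{l-1}}{2}\Big)^2+\frac{k_l^2}{4}=3h'(l)^2+O(L^2).
\eeq
The first sum in \eqref{exact} has $O(L)$ non-zero terms, and the remaining terms of \eqref{exact} are $O(L^3)$. Therefore
\beq
b=-\frac32\sum_{l\geq1}g(l)+O(L^3),\qquad g=\Big(1-\frac{h''}{k}\Big)(h')^2 .
\eeq
The function $g$ is continuous, and in each cell it is a polynomial with $g''=O(L^2)$. Moreover $g=O(L^2)$ for $r\leq1$. The trapezoidal rule then replaces the sum by the integral \eqref{bhol} with an error $O(L^3)$, and we obtain
\beq\label{match}
b=b_{hol}+O(L^3),\qquad b_{hol}\sim L^5 .
\eeq
This holds in both families and for any distribution of D8-branes. The agreement at order $L^5$ does not depend on the fractional part of $r_*$. The agreement at order $L^4$ uses the values chosen in section \ref{global}.

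As an example, take type U with $k=nL$ and a single stack of $n$ D8-branes at $l=L-1$. For $l\leq L-1$ we have $k_l=n(l+1)$ and $N_l=n\binom{l+2}{3}$, and $S_l=\frac14n^2(3j^4+j^2)$ with $j=l+1$. The sum in \eqref{exact} gives
\beq
b=-\frac{n^2L^5}{80}+\frac{5n^2L^3}{48}-\frac{11n^2L}{120}+\frac{L-1}{4}.
\eeq
The dual solution has $h'=\frac n2\big((r+1)^2-\frac14\big)$ in its massive region, and \eqref{bhol} gives $b_{hol}=-n^2L^5/80+O(L^3)$.

\section{Conclusions}\label{conclusions}

We have shown that the massive $(0,6)$ AdS$_3\times\CP$ solutions with an AdS$_4$ region, and with only D8-branes of positive tension in their interior, describe boundaries of the ABJ theory. For those ending on a monopole or an O8-plane we have constructed 3d-2d quivers and computed their central charge \eqref{exact} at finite ranks and level. Its continuum limit is the supergravity result. This supplies the field theory calculation at non-zero Romans mass that was missing in \cite{LMPR}. The relation \eqref{bformula} should also apply to boundaries of other $\mathcal N=2$ Chern-Simons matter theories.

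The identification of the quivers with the solutions is a holographic conjecture, supported by the tests above. The field theory calculation assumes a superconformal fixed point without accidental mixing, and it fixes the branch of $\vartheta$ by continuity in the coupling. It uses only $(0,2)$ supersymmetry. The 2d building blocks have $(0,6)$ supersymmetry and the bulk flows to an $\mathcal N=6$ theory, but we have not shown that their coupling preserves all six supercharges. We have also not examined global anomalies of the O$(N_0)$ node or the solutions with O2 ends.

The terms of order $L^3$ and below in \eqref{exact} are predictions for curvature and loop corrections in massive Type IIA string theory, and it would be interesting to reproduce them. The Lagrangians also give access to the half-index, which could be used to test the enhancement to $\mathfrak{osp}(6|2)$ directly.

\end{document}
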